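\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title{Fano fourfolds of genus ten as linear sections of $G(3,6)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano varieties, adjoint varieties, Grassmannians}
\subjclass[2020]{Primary: 14J45; Secondary: 14M15, 14M17}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kapustka and Ranestad that a smooth
hyperplane section of the adjoint variety of $\mathbb{G}_2$ is, in a unique way,
a linear section of the Grassmannian $G(3,6)$. One formula in $2\times2$ matrices
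embeds all smooth sections. Uniqueness is deduced from the irreducibility of
their own hyperplane sections.
\end{abstract}
\maketitle

\section{Introduction}

By Mukai's classification \cite[Thm.~2]{Mu89}, the complex prime Fano fourfolds
of genus $10$ and index $2$ are the smooth hyperplane sections of the adjoint
variety $G_2\subset\PP^{13}$ of the simple group $\mathbb{G}_2$. Kuznetsov
\cite[Sec.~6.4, App.~B]{Kuz} constructed two vector bundles of rank $3$ on each
such section $F$. Kapustka and Ranestad \cite[Thm.~1.1]{KR} then discovered that
$F$ has a second description as a linear section, this time of the Grassmannian
$G(3,6)\subset\PP^{19}$. The purpose of this note is to give an elementary proof
of their theorem.

A \emph{linear embedding} of $F\subset\PP^{12}$ in $G(3,6)$ is an injective
linear map $\PP^{12}\to\PP^{19}$ that sends $F$ into $G(3,6)$. Automorphisms of
$G(3,6)$ include the duality.

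\begin{thm}\label{main}
Let $F$ be any smooth hyperplane section of $G_2$. There is a linear embedding
$\phi$ of $F$ in $G(3,6)$ such that $\phi(F)=G(3,6)\cap\phi(\PP^{12})$ as
schemes. Every linear embedding of $F$ in $G(3,6)$ is the composition of $\phi$
with an automorphism of $G(3,6)$.
\end{thm}

In \cite{KR} the embedding is given by a table of coordinates for a pencil of
hyperplanes. Uniqueness is derived from a description of the Hilbert schemes of
conics and cubic scrolls on $F$, which rests in part on a Macaulay2 computation.
We know of no other proof. Each member of that pencil is invariant under a
two-dimensional torus, so the pencil misses the fourfold with
$\operatorname{Aut}^0(F)=\mathbb{G}_a\times\mathbb{G}_m$ found later by Prokhorov
and Zaidenberg \cite[Thm.~1.3]{PZ}.

The proof below treats all smooth sections at once, and needs neither Hilbert
schemes nor a computer. An open subset of $G_2$ is parameterized by a scalar $t$
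and a binary cubic, whose two partial derivatives we regard as traceless
$2\times2$ matrices $m_1,m_2$. Put $N=m_1m_2+tI$. The equation of $F$ can be
brought to the form $\tr(AN)=0$ with $A$ constant, and so it provides a third
traceless matrix. The embedding is given by the minors of the $3\times3$ matrix
with rows
$$m_1,\quad m_2,\quad AN\qquad\text{in }\ \mathfrak{sl}_2\cong\CC^3.$$

Some of the ingredients have a history. The parameterization of $G_2$ is, in
coordinates, the construction of Landsberg and Manivel \cite{LM}. That $F$
compactifies $\CC^4$ in two ways, attached to two cones over twisted cubics, is
due to Prokhorov and Zaidenberg \cite[Thm.~1.1]{PZ}. Grading the linear forms by
a $\CC^*$-action that is scalar on a tangent space is the point of view of Fu and
Hwang \cite{FuH}. Our Lemma~\ref{jet}(1) is an infinitesimal counterpart of the
observation in \cite{KR} that a cubic scroll on the embedded fourfold lies in a
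$G(2,5)$. None of these results is assumed. We use only basic Lie theory, the
Lefschetz theorem for Picard groups, and the standard description of $G_2$
recalled below.

In section~\ref{sec:emb} we construct $\phi$ and show that its image is a linear
section. In section~\ref{sec:uni} we expand an arbitrary linear embedding at two
points of $F$ and prove uniqueness.

\section{The embedding}\label{sec:emb}

Let $V$ be a vector space with coordinates $\xi_1,\dots,\xi_7$, write
$\xi_{ijk}=\xi_i\wedge\xi_j\wedge\xi_k$, and let
$$\omega=\xi_{137}+\xi_{256}+\xi_{146}+\xi_{247}+\xi_{345}.$$
This is the usual nondegenerate form
$a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3+\sum a_i\wedge b_i\wedge c$ with
$a=(\xi_1,\xi_3,\xi_7)$, $b=(\xi_6,\xi_5,-\xi_2)$ and $c=-\xi_4$. We recall the
following, see \cite[Lect.~22]{FH} and \cite{Mu88,Mu89}. The connected stabilizer
of $\omega$ is $\mathbb{G}_2$, and the weights of $V$ are $0$ and the six short
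roots. The kernel of the contraction $\omega\colon\bigwedge^2V\to V^*$ is the
adjoint representation $\mathfrak g$. The fivefold $G_2\subset\PP(\mathfrak g)$,
the orbit of a long root vector, equals $G(2,V)\cap\PP(\mathfrak g)$, and its
Picard group is generated by the hyperplane class.

\subsection{The equation of $F$}
In Pl\"ucker coordinates $\mathfrak g$ is given by
\begin{gather*}
p_{13}+p_{24}=p_{14}+p_{25}=p_{26}-p_{34}=p_{17}-p_{45}=p_{16}+p_{27}+p_{35}=0,\\
p_{37}+p_{46}=p_{47}+p_{56}=0 .
\end{gather*}
For $x=(x_0,x_1,x_2,x_3)$ put
$$M(x)=\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\end{pmatrix},\quad
m_1(x)=\begin{pmatrix}x_1&-x_0\\x_2&-x_1\end{pmatrix},\quad
m_2(x)=\begin{pmatrix}x_2&-x_1\\x_3&-x_2\end{pmatrix}.$$
Thus $m_1,m_2$ are the images of the two rows of $M$ under one isomorphism
$\CC^3\to\mathfrak{sl}_2$. The signed minors
$$h_0=x_1x_3-x_2^2,\qquad h_1=x_1x_2-x_0x_3,\qquad h_2=x_0x_2-x_1^2$$
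of $M$ generate the ideal of the twisted cubic. On the chart $p_{12}=1$ of
$G(2,V)$, the solutions of the first five equations are the row spaces of
$$\begin{pmatrix}1&0&x_0&x_1&x_2&-h_2&t\\0&1&x_1&x_2&x_3&h_1+t&h_0\end{pmatrix},
\qquad (x,t)\in\CC^5 .$$
The last two equations then reduce to the identity $M(x)(h_0,h_1,h_2)^T=0$. As
coordinates on $\mathfrak g$ we take $s=p_{12}$, $s'=-p_{67}$ and
$$x=(-p_{23},p_{13},p_{14},p_{15}),\quad
N=\begin{pmatrix}p_{16}&p_{26}\\-p_{17}&-p_{27}\end{pmatrix},\quad
y=(p_{36},p_{46},p_{56},-p_{57}).$$
Reading off the minors of the $2\times7$ matrix, we get
$N=\left(\begin{smallmatrix}h_1+t&h_2\\-h_0&t\end{smallmatrix}\right)$,
$M(y)=NM(x)$ and $s'=\det N$. In other words, $G_2\cap\{s=1\}\cong\CC^5$ is
parameterized by
\begin{equation}\label{chart}
N=m_1(x)m_2(x)+tI,\qquad m_i(y)=Nm_i(x)\quad(i=1,2),\qquad s'=\det N .
\end{equation}
The one-parameter group
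$\rho(\tau)=\operatorname{diag}(\tau^{-1},\tau^{-1},1,1,1,\tau,\tau)$ preserves
$\omega$, and acts on $s,x,N,y,s'$ with weights $-2,-1,0,1,2$.

\begin{lemm}\label{normal}
Up to the action of $\mathbb{G}_2$, every smooth hyperplane section $F$ of $G_2$
has an equation $\tr(AN)=0$, where $A$ is a $2\times2$ matrix with $\tr A=2$.
\end{lemm}

\begin{proof}
Choose a maximal torus containing $\rho$, with Lie algebra $\mathfrak t$. As
$\rho$ fixes a $3$-dimensional subspace of $V$, some short root $\alpha$ is
trivial on $\rho$.

Let the hyperplane be $g^\perp$, for $g\in\mathfrak g$, with respect to the
Killing form. If $g$ commuted with a long root vector $e$, then $g^\perp$ would
contain the affine tangent space $[\mathfrak g,e]$ of $G_2$ at $[e]$, and $F$
would be singular. After conjugation, the Jordan decomposition $g=g_s+g_n$ has
$g_s\in\mathfrak t$ and $g_n\in\bigoplus\mathfrak g_\beta$, where $\beta$ runs
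over the positive roots vanishing on $g_s$. We have $g_s\neq0$, since otherwise
$g$ commutes with the highest root vector. As the rank is two, there is then at
most one such $\beta$. If there is one, it is short, because
$[g,\mathfrak g_\beta]=0$, so the Weyl group moves it to $\alpha$. In all cases
we may assume that $g\in\mathfrak t\oplus\mathfrak g_\alpha$.

Now $\rho$ fixes $g$, so the equation of $F$ involves only $N$, and can be
written $\tr(AN)=0$. On the chart \eqref{chart} it reads
$\tr(Am_1m_2)+t\tr A=0$. Smoothness at the origin forces $\tr A\neq0$, and we
rescale $A$.
\end{proof}

From now on $F\subset\PP^{12}$ is as in the lemma. Then $F\cap\{s=1\}$ is the
affine space $\CC^4$ with coordinates $x$, on which $t=-\frac12\tr(Am_1m_2)$. Let
$$L=L_0\oplus L_1\oplus L_2\oplus L_3\oplus L_4$$
be the $13$-dimensional space of linear forms on $\PP^{12}$, the summands being
spanned by the entries of $s,x,N,y,s'$ respectively. A linear form on
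$\mathfrak g$ that vanishes on $F$ is a multiple of $\tr(AN)$, their quotient
being regular on $G_2$. So we may regard $L$ as a subspace of $\CC[x]$. By
\eqref{chart}, $L_k$ consists of forms of degree $k$, and
$L_2=\langle h_0,h_1,h_2\rangle$.

\begin{lemm}\label{irr}
Every nonconstant polynomial in $L$ is irreducible, and $A$ is invertible.
\end{lemm}

\begin{proof}
By the Lefschetz theorem $\operatorname{Pic}F=\operatorname{Pic}G_2$ is generated
by the hyperplane class. Hence every hyperplane section of $F$ is a prime
divisor, which gives the first assertion. If $A$ had rank one, then $\tr(AN)$
would be an entry of $BNC$ for some constant invertible $B,C$. This entry
vanishes on $F$, so $s'=\det N$ would be a product of two quadrics in $x$.
\end{proof}

\subsection{The linear section}
For a $3\times3$ matrix $Z$ with rows $z_1,z_2,z_3$, the cofactor matrix $\cof Z$
has rows $z_2\times z_3$, $z_3\times z_1$, $z_1\times z_2$. The row space of
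$(I\,|\,Z)$ has Pl\"ucker coordinates $(1,Z,\cof Z,\det Z)$. Accordingly we write
points of $\PP^{19}$ as $(\sigma,Z,Z',\sigma')$. On $G(3,6)$ we have
\begin{equation}\label{plucker}
\cof Z=\sigma Z',\qquad \cof Z'=\sigma'Z,\qquad Z^TZ'=Z(Z')^T=\sigma\sigma'I .
\end{equation}

Identify $\mathfrak{sl}_2$ with $\CC^3$ by a basis that multiplies like the
quaternions $i,j,k$. If $B^\circ$ denotes the traceless part of a $2\times2$
matrix $B$, then
$$a\times b=(ab)^\circ,\qquad a\cdot b=-\tfrac12\tr(ab)
\qquad\text{for }a,b\in\mathfrak{sl}_2 .$$
The map $\theta(a)=(Aa)^\circ$ is an automorphism of the vector space
$\mathfrak{sl}_2$. Indeed, an element of its kernel is a traceless multiple of
$A^{-1}$, and $\tr A^{-1}=2/\det A\neq0$. Moreover, $N\mapsto AN$ and
$N\mapsto N^\circ$ are isomorphisms from $\{N:\tr(AN)=0\}$ to $\mathfrak{sl}_2$,
because $\det A\neq0$ and $\tr A\neq 0$ respectively. In particular the linear
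map $\phi\colon\PP^{12}\to\PP^{19}$,
\begin{equation}\label{phi}
\phi(s,x,N,y,s')=\left(s,\
\begin{pmatrix}m_1(x)\\m_2(x)\\AN\end{pmatrix},\
\begin{pmatrix}-\theta(m_2(y))\\\theta(m_1(y))\\N^\circ\end{pmatrix},\ s'\right),
\end{equation}
is injective.

\begin{prop}\label{emb}
The map $\phi$ sends $F$ into $G(3,6)$.
\end{prop}

\begin{proof}
It is enough to check this where $s=1$. Let $z_1,z_2,z_3$ be
$m_1(x),m_2(x),AN$. By \eqref{chart},
$$z_1\times z_2=N^\circ,\qquad
z_3\times z_i=(ANm_i(x))^\circ=\theta(m_i(y))\quad(i=1,2),$$
so the second matrix in \eqref{phi} is $\cof Z$. Since $\tr(AN)=0$ and
$N^2=(\tr N)N-(\det N)I$, we also have
\[\det Z=(AN)\cdot N^\circ=-\tfrac12\tr(AN^2)=\tfrac12\tr A\,\det N=s'.\qedhere\]
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Identify $F$ with $\phi(F)$ and let $Y\supset F$ be the scheme
$G(3,6)\cap\phi(\PP^{12})$. The action of $\rho$ on $\PP^{12}$ is the restriction
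of the action $Z\mapsto\operatorname{diag}(\tau,\tau,\tau^2)Z$ on the span of
$G(3,6)$, so it preserves both $Y$ and $F$. The support of the ideal sheaf of $F$
in $Y$ is closed and invariant, hence contains a fixed point unless it is empty.
It therefore suffices to prove that $Y=F$ near each fixed point of $Y$.

By \eqref{phi}, the space $\phi(\PP^{12})$ is defined by conditions
$$(z_1,z_2)\in K,\qquad (z_1',z_2')\in K',\qquad z_3'=\gamma(z_3),$$
where $\gamma\in\operatorname{GL}_3$, and each of $K,K'$ is obtained from
$\{M(x):x\in\CC^4\}$ by invertible row and column operations. This description
and the equations \eqref{plucker} keep their form when primed and unprimed
letters are exchanged.

On $Y\cap\{\sigma=1\}$ we have $z_3=\gamma^{-1}(z_1\times z_2)$, $Z'=\cof Z$ and
$\sigma'=\det Z$. So this scheme projects isomorphically onto a closed subscheme
of $K\cong\CC^4$. It contains the fourfold $F\cap\{\sigma=1\}$, hence both are
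all of $K$. Symmetrically,
\begin{equation}\label{second}
Y\cap\{\sigma'=1\}=F\cap\{\sigma'=1\}\cong K' .
\end{equation}

At any fixed point $q\in Y$ outside these two charts, exactly one of $x,N,y$ is
nonzero. It is not $N$, for then $Z^TZ'=z_3^Tz_3'\neq0$ would contradict
\eqref{plucker}. By symmetry we may take $q=(0,Z,0,0)$ with $z_3=0$. As
$\cof Z=0$, we have $(z_1,z_2)=(u_1v,u_2v)$ with $u\in\CC^2$ and $v\in\CC^3$
nonzero. The points $(1,\tau Z,0,0)$ lie on $Y$, hence on $F$, and so does their
limit $q$. Differentiating \eqref{plucker} at $q$, we find that a tangent vector
$(\dot\sigma,\dot Z,\dot Z',\dot\sigma')$ to the affine cone over $Y$ satisfies
the following:
\begin{itemize}
\item $(\dot z_1,\dot z_2)$ is tangent to the cone over the twisted cubic in $K$,
so it lies in a fixed space of dimension $2$;
\item $\dot z_3\times v=0$, so $(\dot z_3,\dot z_3')$ lies in a fixed space of
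dimension $1$;
\item $u_1\dot z_1'+u_2\dot z_2'=0$, which defines a subspace of $K'$ of
dimension $1$, since a given linear relation between the rows of $M(x)$
determines $x$ up to a scalar;
\item $\dot\sigma'=0$.
\end{itemize}
With $\dot\sigma$ this leaves at most five dimensions, so $\dim T_qY\le4$. As $Y$
contains the fourfold $F$ through $q$, it is smooth of dimension $4$ at $q$ and
coincides with $F$ near $q$.
\end{proof}

\section{Twisted cubics at two points of $F$}\label{sec:uni}

Let $o$ and $o'$ be the points of $F$ where only $s$, respectively only $s'$, is
nonzero. Then $o$ is the origin of the chart $s=1$. By \eqref{second}, $o'$ is
the origin of a second chart $F\cap\{s'=1\}\cong\CC^4$, with coordinates $y$.
There $z_3=z_1'\times z_2'$, $Z=\cof Z'$ and $s=\det Z'$. So in the second chart
$L_k$ consists of forms of degree $4-k$ in $y$, and $L_2$ is spanned by the
$h_i(y)$. Thus a nonzero element of $L_k$ vanishes to order $k$ at $o$ and to
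order $4-k$ at $o'$. The proof of irreducibility in Lemma~\ref{irr} applies to
both charts, and the two points play symmetric roles.

\begin{lemm}\label{rank1}
A matrix with entries in $L\subset\CC[x]$ that has rank one is a product $ab^T$
of two columns of polynomials, one of which is constant.
\end{lemm}

\begin{proof}
Such a product decomposition exists over any factorial ring. If both $a$ and $b$
had a nonconstant entry, the product of the two entries would contradict
Lemma~\ref{irr}.
\end{proof}

We write a linear embedding of $F$ as $\psi=(\sigma,W,W',\sigma')$. Its twenty
entries span $L$, and as polynomials in $x$ they satisfy \eqref{plucker}. A
subscript $k$ on $W$ or $W'$ denotes the component in $L_k$. Row operations,
column operations and transposition of $W$ are induced by automorphisms of
$G(3,6)$ that fix $(1,0,0,0)$ and $(0,0,0,1)$.

\begin{lemm}\label{jet}
Let $\psi$ be a linear embedding with $\psi(o)=(1,0,0,0)$.
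\begin{enumerate}
\item After a transposition if necessary, and row operations, the third row of
$W_1$ is zero and its first two rows form $M(x)P$, for a constant $3\times 3$
matrix $P$.
\item The form $\sigma'$ is a nonzero multiple of $s'$.
\end{enumerate}
\end{lemm}

\begin{proof}
Scale $\psi$ so that $\sigma(o)=1$. By \eqref{plucker}, $W'$ has no terms of
degree less than $2$ and $W_2'=\cof W_1$, while $\sigma'$ has no terms of degree
less than $3$ and its cubic term is $\det W_1$. Since $\psi$ is an immersion at
$o$, the entries of $W_1$ span $L_1$.

(1) The entries of $\cof W_1$ lie in $L_2$, so they vanish on the twisted cubic.
Hence
$$W_1(\lambda^3,\lambda^2\mu,\lambda\mu^2,\mu^3)=uv^T,$$
where $u,v$ are columns of binary forms whose degrees add up to $3$. The products
$u_iv_j$ span the $4$-dimensional space of binary cubics, so the entries of $u$,
and those of $v$, span at least two dimensions. After a transposition we may
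assume that $u$ is linear, and after row operations that $u^T=(\lambda,\mu,0)$.
Write $v^T=(\lambda^2,\lambda\mu,\mu^2)P$. The assertion follows, because a
linear form in $x$ is determined by its restriction to the twisted cubic.

(2) By (1) we have $\det W_1=0$, so $\sigma'\in L_4=\CC s'$. Suppose that
$\sigma'=0$. Then $\cof W'=0$. Also $W'\neq0$, since the ten entries of $\sigma$
and $W$ cannot span $L$. So $W'=ab^T$ as in Lemma~\ref{rank1}, and
\eqref{plucker} gives $W^Ta=Wb=0$. As one of $a,b$ is constant, the entries of
$W$ span at most six dimensions and those of $W'$ at most three. Then
$13=\dim L\le1+6+3$, a contradiction.
\end{proof}

On $G(3,6)$, the last coordinate vanishes at the $3$-spaces that meet the
$3$-space $(1,0,0,0)$ nontrivially. So, for any linear embedding $\psi$, part (2)
says that the Schubert hyperplane of $3$-spaces meeting $\psi(o)$ pulls back to
$\{s'=0\}$. The same proof in the second chart shows that the Schubert hyperplane
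of $3$-spaces meeting $\psi(o')$ pulls back to $\{s=0\}$.

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Let $\psi$ be a linear embedding. Since $s'(o')\neq0$, the $3$-spaces $\psi(o)$
and $\psi(o')$ are complementary, and we move them to $(1,0,0,0)$ and
$(0,0,0,1)$. By the preceding paragraph we may then write
$$\psi=(s,W,W',cs'),\qquad c\in\CC^* .$$
Both $W$ and $W'$ vanish at $o$ and at $o'$. By \eqref{plucker}, $W$ vanishes to
order at least two at $o'$, and $W'$ does so at $o$. Therefore $W=W_1+W_2$ and
$W'=W_2'+W_3'$. Normalize $W_1$ as in Lemma~\ref{jet}(1), with rows $w_1,w_2,0$,
and let $r$ be the third row of $W_2$. On the chart $s=1$ we have $\cof W=W'$ and
$\det W=cs'$. The terms of degree $4$ give
\begin{equation}\label{deg4}
\cof W_2=0,\qquad r\cdot(w_1\times w_2)=cs' .
\end{equation}
We now apply irreducibility three times.

First, the matrix $P$ is invertible. Otherwise column operations make the last
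column of $M(x)P$ zero. Then $w_1\times w_2$ has at most one nonzero entry, and
\eqref{deg4} expresses $s'$ as a product of two quadrics. So after column
operations we have $w_i=m_i(x)$. The entries of $n=w_1\times w_2=N^\circ$ then
form a basis of $L_2$.

Second, $W_2$ has rank one by \eqref{deg4}, so $W_2=ab^T$ as in
Lemma~\ref{rank1}. If $b$ were constant, $cs'=a_3\,(b\cdot n)$ would again be a
product of two quadrics. Hence $a$ is constant, and $a_3\neq0$ since $r\neq0$.
Subtracting multiples of the third row from the other two, and rescaling it, we
arrange that $W$ has rows $m_1(x),m_2(x),r$ and that $c=1$.

Third, consider $d=r-AN$. Its entries lie in $L_2$, so $d=Bn$ for a constant
linear map $B$. By \eqref{deg4} and Proposition~\ref{emb} we have
$d\cdot n=s'-s'=0$. The values of $n$ are dense in $\CC^3$, because
$(h_0,h_1,h_2)=\tau^2(\mu,-\lambda\mu,-1)$ at $x=\tau(\lambda,1,0,\mu)$. So $B$
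is skew-symmetric, that is, $d=w\times n$ for a constant vector $w$. As
$n\cdot m_1(x)=0$, we obtain
$$d\times m_1(x)=(w\cdot m_1(x))\,n .$$
The left side is the difference between the second row of $W'$ and the
corresponding row in \eqref{phi}, so its entries belong to $L$. If $w\neq0$, then
$w\cdot m_1(x)$ is a nonzero linear form, since $m_1\colon\CC^4\to\mathfrak{sl}_2$
is onto, and the entries of the right side are reducible cubics. Hence $w=0$ and
$r=AN$. Thus $\psi$ has been transformed into $\phi$ by automorphisms of
$G(3,6)$.
\end{proof}

\begin{rem}
The duality cannot be omitted from Theorem~\ref{main}. The matrices in the
tangent space to $\phi(F)$ at $\phi(o)$ have a common left null vector but no
common right null vector. The stabilizer of $\phi(o)$ in $\operatorname{GL}_6$
acts on tangent matrices by row and column operations, which preserve this
property, while transposition reverses it. So there are exactly two linear
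embeddings modulo $\operatorname{PGL}_6$, and they are dual to each other.
\end{rem}

\begin{thebibliography}{Mu89}

\bibitem[FuH]{FuH} B.~Fu, J.-M.~Hwang, \emph{Euler-symmetric projective
varieties}, Algebr. Geom. 7 (2020), 377--389.

\bibitem[FH]{FH} W.~Fulton, J.~Harris, \emph{Representation theory. A first
course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[KR]{KR} M.~Kapustka, K.~Ranestad, \emph{Vector bundles on Fano varieties
of genus ten}, Math. Ann. 356 (2013), 439--467. Our references are to the
preprint arXiv:1005.5528.

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Hyperplane sections and derived
categories}, Izv. Math. 70 (2006), 447--547.

\bibitem[LM]{LM} J.~M.~Landsberg, L.~Manivel, \emph{Construction and
classification of complex simple Lie algebras via projective geometry}, Selecta
Math. (N.S.) 8 (2002), 137--159.

\bibitem[Mu88]{Mu88} S.~Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of
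genus $\le10$}, in: Algebraic geometry and commutative algebra in honor of
Masayoshi Nagata, Vol.~I, Kinokuniya, 1988, 357--377.

\bibitem[Mu89]{Mu89} S.~Mukai, \emph{Biregular classification of Fano 3-folds and
Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 3000--3002.

\bibitem[PZ]{PZ} Yu.~Prokhorov, M.~Zaidenberg, \emph{Fano--Mukai fourfolds of
genus $10$ as compactifications of $\CC^4$}, Eur. J. Math. 4 (2018), 1197--1263.

\end{thebibliography}

\end{document}
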